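# Undecidability of First-Order Rewritability for Two-Dimensional Temporal Ontology-Mediated Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Ontology-based access to temporal data depends on rewriting ontology-mediated queries (OMQs) into first-order logic. Artale et al. (2022) built a hierarchy of two-dimensional ontology languages from *DL-Lite* and linear temporal logic *LTL*. They identified languages in which every OMQ is rewritable and asked how hard it is to recognise the rewritable OMQs in the others. We prove that this problem is undecidable. In fact, no algorithm separates the FO(<)-rewritable atomic OMQs from those that cannot be answered in AC⁰. This holds for Horn ontologies that use only the next- and previous-time operators, generate no anonymous individuals and share one fixed set of role inclusions. For positive instance queries we classify the whole hierarchy: in each language, either all OMQs are FO(<,≡)-rewritable or rewritability is undecidable for some fixed ontology.

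The proof has three parts. First, we design a binary counter in which any error in the wiring excludes some counter value. Second, we use Henckell's theorem on pointlike sets to show that frequent errors make the parity of the counter first-order definable. Third, we use the average-case depth hierarchy theorem to show that arbitrarily large error-free counters defeat all constant-depth circuits.

## 1. Introduction

In ontology-based data access, a query is posed together with an ontology that supplies its vocabulary and background knowledge. The resulting ontology-mediated query (OMQ) can be run on a conventional database system if it is *rewritable*, that is, equivalent to a first-order query over the data. For timestamped data, the natural target languages are FO(<), which has the order on time instants, and FO(<,≡), which also has the predicates $t\equiv 0 \pmod n$. Both place query answering in AC⁰ for data complexity.

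Artale et al. (2022) studied rewritability in the logics $\textit{DL-Lite}^{\boldsymbol o}_{\boldsymbol c/\boldsymbol r}$. Here $\boldsymbol c$ and $\boldsymbol r$ give the shape of the concept and role inclusions, and $\boldsymbol o$ gives the temporal operators. They considered atomic queries (OMAQs) and positive instance queries (OMPIQs), and their results are *uniform*: each concerns all queries in a given logic. However, one ontology can mediate both rewritable and non-rewritable queries. Take the role inclusions

$$\begin{aligned}
\mathsf{open}\sqcap\mathsf{toggle}&\sqsubseteq\bigcirc_F\,\mathsf{shut}, &\qquad \mathsf{open}\sqcap\mathsf{idle}&\sqsubseteq\bigcirc_F\,\mathsf{open},\\
\mathsf{shut}\sqcap\mathsf{toggle}&\sqsubseteq\bigcirc_F\,\mathsf{open}, & \mathsf{shut}\sqcap\mathsf{idle}&\sqsubseteq\bigcirc_F\,\mathsf{shut},
\end{aligned}$$

which describe valves between tanks. The query $\exists\mathsf{open}$ counts toggles modulo 2, and so is not in AC⁰. The query $\exists\mathsf{open}\sqcup\exists\mathsf{shut}$ is FO(<)-rewritable. One would therefore like to test whether a *given* OMQ is rewritable. Artale et al. left the complexity of this *non-uniform* problem open.

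There are reasons to expect an algorithm. Without time, all Horn *DL-Lite* OMQs are rewritable. With time alone, rewritability is ExpSpace-complete (Kurucz, Ryzhikov, Savateev & Zakharyaschev, 2023). In the Horn combination of the two, consistency is decidable and every OMPIQ can be answered in NC¹ (Artale et al., 2022). Our main result shows that there is no algorithm.

**Theorem A.** *From any instance $\mathfrak F$ of the domino problem, one can compute a $\textit{DL-Lite}^{\bigcirc}_{horn/horn^+}$ OMAQ that is FO(<)-rewritable if $\mathfrak F$ is unsolvable, and is not in non-uniform AC⁰ if $\mathfrak F$ is solvable. Hence FO(<)-rewritability, FO(<,≡)-rewritability and membership in AC⁰ are undecidable for these OMAQs.*

The lower bound concerns circuits, so undecidability persists whatever numerical predicates are added to FO(<). We place no restriction on the signature of the data. For OMPIQs, undecidability begins exactly where the uniform results end; see Table 1.

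**Theorem B.** *In every logic $\textit{DL-Lite}^{\boldsymbol o}_{\boldsymbol c/\boldsymbol r}$, either all OMPIQs $(\mathcal O,\varkappa)$ are FO(<,≡)-rewritable, or there is a fixed ontology $\mathcal O$ for which the three properties in Theorem A are undecidable, given $\varkappa$.*

| $\boldsymbol c/\boldsymbol r$ | $\boldsymbol o=\Box$ | $\boldsymbol o=\bigcirc$ or $\Box\bigcirc$ |
|---|---|---|
| $\boldsymbol c$ or $\boldsymbol r$ is *krom*, *g-bool* or *bool* | undecidable (d) | undecidable (d) |
| *horn/horn* | undecidable (c) | undecidable (a) |
| *core/horn*, *horn/horn⁺*, *core/horn⁺* | always | undecidable (a) |
| *horn/core* | always | undecidable (b) |
| *core/core* | always | always |

*Table 1: FO(<,≡)-rewritability of OMPIQs. The entries 'always' are due to Artale et al. (2022, Section 6). The letters refer to the cases in the proof of Theorem 12.*

The construction has two further consequences.

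**Theorem C.** *No computable function bounds the size of the shortest FO(<)-rewritings of FO(<)-rewritable Horn OMAQs. The existence of Craig interpolants is undecidable in one-variable first-order LTL with 'since' and 'until'.*

The difficulty is that these OMAQs cannot verify that the data contain a grid. They also cannot pass information along a chain of individuals. Our reduction needs neither ability. It accepts defective grids, but arranges that every defect reveals something to first-order logic. The steps are as follows.

**(count)** Copy a binary counter from row to row along links chosen by the data, so that the first wrongly placed link excludes one counter value.

**(rew)** If $\mathfrak F$ is unsolvable, such errors are frequent. Show that the parity of the counter is then definable from the positions of the errors, and that the whole computation of the ontology is definable from this parity.

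**(hard)** If $\mathfrak F$ is solvable, use error-free counters to evaluate Boolean formulas of any constant depth, by a reduction of depth one.

Section 2 recalls the logics. Section 3 carries out **(count)**, and Section 4 carries out **(rew)** and **(hard)**. Section 5 derives Theorems A–C, and Section 6 lists open questions.

### 1.1 Related Work

Without time, FO-rewritability is decidable for monadic datalog (Cosmadakis, Gaifman, Kanellakis & Vardi, 1988), for atomic queries in expressive description logics (Bienvenu, ten Cate, Lutz & Wolter, 2014) and for frontier-guarded rules (Barceló, Berger, Lutz & Pieris, 2018). It is undecidable for binary datalog (Hillebrand, Kanellakis, Mairson & Vardi, 1995). For propositional *LTL*, Kurucz, Ryzhikov et al. (2023) reduce it to definability of regular languages.

The closest results are those of Artale, Gnatenko, Ryzhikov and Zakharyaschev (2023, 2025). Their first paper proves that rewritability is undecidable in a temporal *DL-Lite* logic with non-Horn role inclusions. The second studies linear monadic datalog. There, membership in AC⁰ is decidable for connected queries with $\bigcirc$ and undecidable for queries with $\Diamond$. In both undecidable languages, inference can travel along arbitrarily long chains of individuals. The queries of Theorem A only inspect the edges leaving the answer individual, and their recursion runs through time alone.

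Interpolant existence is decidable for the one-variable fragments of first-order **K** and **S5** (Kurucz, Wolter & Zakharyaschev, 2023). It is also decidable for propositional *LTL*; see the survey by Kurucz, Wolter and Zakharyaschev (2025).

Our two main external tools are Henckell's (1988) theorem, in the form given by Place and Zeitoun (2016), and the depth hierarchy theorem of Rossman, Servedio and Tan (2015). Both are stated where they are used.

## 2. Temporal *DL-Lite* Logics and Ontology-Mediated Queries

We follow Artale et al. (2022). A *role* is a role name or its inverse. A *basic concept* is a concept name or $\exists S$, for a role $S$. An *inclusion* has the form

$$\vartheta_1\sqcap\dots\sqcap\vartheta_k\sqsubseteq\vartheta_{k+1}\sqcup\dots\sqcup\vartheta_{k+m}.$$

The $\vartheta_i$ are all basic concepts (a CI) or all roles (an RI). They may be prefixed by $\bigcirc_F,\bigcirc_P$ (at the next, previous moment) and $\Box_F,\Box_P$ (at all later, earlier moments). The shapes of inclusions are:

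- *bool*: no restriction;
- *g-bool*: $k\ge1$;
- *horn*: $m\le1$;
- *krom*: $k+m\le2$;
- *core*: both *horn* and *krom*;
- *horn⁺* (RIs only): *horn*, with no temporal operators on the left.

A $\textit{DL-Lite}^{\boldsymbol o}_{\boldsymbol c/\boldsymbol r}$ *ontology* is a finite set of CIs of shape $\boldsymbol c$ and RIs of shape $\boldsymbol r$ whose operators are of the kinds in $\boldsymbol o\in\{\Box,\bigcirc,\Box\bigcirc\}$. An *ABox* $\mathcal A$ is a finite set of atoms $A(a,t)$ and $S(a,b,t)$ with $t\in\mathbb Z$. Models have timeline $\mathbb Z$ and a constant domain, and satisfy the inclusions at every moment.

An *OMPIQ* is a pair $(\mathcal O,\varkappa)$. The concept $\varkappa$ is built from $\top$ and concept names using $\sqcap$, $\sqcup$, $\exists S.\varkappa'$ and the *LTL* operators. 'Until' is strict: $\varkappa_1\,\mathcal U\,\varkappa_2$ holds at $t$ if $\varkappa_2$ holds at some $t'>t$ and $\varkappa_1$ holds throughout $(t,t')$. An *OMAQ* is an OMPIQ whose $\varkappa$ is a basic concept.

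Let $a$ be an individual of $\mathcal A$, and let $t$ lie between the least and greatest timestamps, $\min\mathcal A$ and $\max\mathcal A$. The pair $(a,t)$ is a *certain answer* if $a$ satisfies $\varkappa$ at $t$ in all models of $\mathcal O$ and $\mathcal A$. A *rewriting* is a formula that defines the certain answers in every ABox, with quantifiers ranging over these individuals and moments. An OMQ is *in AC⁰* if constant-depth, polynomial-size circuits compute its certain answers from the tables of the ABox relations. An FO-rewriting with any numerical predicates yields such circuits (Immerman, 1999).

We use the domino problem in the following form. An instance $\mathfrak F$ is a finite set of non-empty words over $\{0,1\}^2$. It is *solvable* if there is $g\colon\mathbb Z^2\to\{0,1\}$ such that none of the words $\big(g(i,j),g(i-1,j)\big)_{j\in\mathbb Z}$, for $i\in\mathbb Z$, has a factor in $\mathfrak F$.

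Solvability is undecidable by Berger's (1966) theorem. Indeed, code the $i$th of $n$ tiles by $110(00)^{i-1}10(00)^{n-i}$. Forbid the words of length $3(2n+3)$ that do not occur in the code of a correctly tiled rectangle with two rows and four columns. As $11$ occurs only at the start of a code, the solutions are the shifted codes of tilings of the plane.

By compactness, $\mathfrak F$ is unsolvable iff it has a *bound*. This is a number $R\ge 2$ such that every binary $R\times R$ matrix contains a word from $\mathfrak F$ in two adjacent rows. In particular, unsolvability is recursively enumerable.

## 3. Counters with Unreliable Links

### 3.1 Rows and Boards

A *row* consists of

- a *width* $N\ge1$, a *phase* $\phi\in\mathbb Z_3$ and a *step* $s\in\{-1,0,1\}$;
- a *value* $u$ with $0\le u<2^N$ and $u\ne2^{N-1}$;
- a word $(g_0,g'_0)\dots(g_{N-1},g'_{N-1})$ over $\{0,1\}^2$.

It has $N$ *cells*, at *offsets* $0,\dots,N-1$. The row is *$\mathfrak F$-free* if its word has no factor in $\mathfrak F$.

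The *signature* $\sigma_j(v)$ of an integer $v$ at offset $j$ has three components: whether $j=0$, the digit $\lfloor v/2^j\rfloor\bmod2$, and a *mark*. The mark is set iff $j>0$ and $v\equiv2^{j-1}\pmod{2^j}$. Thus each $v$ has at most one marked offset, the one just after its lowest digit 1. The *label* of the cell at offset $j$ is

$$\big(\phi,\ s,\ u\bmod2,\ g_j,\ g'_j,\ \sigma_j(u),\ \sigma_j(u+s)\big).$$

Adding $s$ to $u$ only requires a carry, so the label sequences of rows form a regular language. Fix a deterministic automaton for it. The *colour* of a cell is its label together with the state of this automaton after reading the row up to and including that cell. The set $C$ of colours is finite and does not depend on $\mathfrak F$. We write $\mathrm{ph},\mathrm{st},\mathrm{par},g,g',\mathrm{in},\mathrm{out}$ for the seven label components of a colour, and define two relations on $C$.

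- $\mathrm{Next}(c,d)$ holds if $c,d$ are consecutive colours in some row. It also holds if $c$ ends a row, $d$ begins a row and $\mathrm{ph}(d)=\mathrm{ph}(c)+1$.
- $\mathrm{Link}(c,d)$ holds if $\mathrm{ph}(d)=\mathrm{ph}(c)+1$, $\ \mathrm{par}(d)\equiv\mathrm{par}(c)+\mathrm{st}(c)\pmod 2$, $\ \mathrm{in}(d)=\mathrm{out}(c)$ and $g'(d)=g(c)$.

Cut a finite Next-path into maximal *segments* of constant phase. The phase grows by one from each segment to the next, and $\mathrm{st}$ and $\mathrm{par}$ are constant on each segment. Every segment other than the first and last carries an accepting run of the automaton, and so is the colour sequence of a row.

A *board* is a sequence $\rho_0,\dots,\rho_n$ of $\mathfrak F$-free rows with a set of *links* such that

- each link goes from a cell of some $\rho_{i-1}$ to a cell of $\rho_i$, and the two colours satisfy Link;
- each cell outside $\rho_0$ is the target of a link.

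A link is *straight* if its ends have the same offset. For $i\ge1$, the *reach* $r_i$ is the least $j$ such that no straight link enters $\rho_i$ at offset $j$. It is at most the width of $\rho_i$. Let $u_i$ and $s_i$ be the value and step of $\rho_i$, and put $v_i=u_i+s_i$.

**Lemma 1.** *In every board and for every $i\ge1$, we have $r_i\ge1$ and*

$$v_i\equiv v_{i-1}+s_i,\qquad v_{i-1}\not\equiv2^{r_i-1}\pmod{2^{r_i}}.$$

*Proof.* Let $r=r_i$. A link into offset 0 starts at offset 0, because signatures record this. So $r\ge1$. The straight links at offsets below $r$ give $u_i\equiv v_{i-1}\pmod{2^r}$, which proves the congruence.

Suppose $v_{i-1}\equiv u_i\equiv2^{r-1}\pmod{2^r}$. By the restriction on values, the width of $\rho_i$ is not $r$. So $\rho_i$ has a cell at offset $r$, and $\sigma_r(u_i)$ is marked. A link into this cell starts at an offset $j$ with $\sigma_j(v_{i-1})$ marked. Hence $j=r$ and the link is straight, contrary to the definition of $r$. ∎

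For example, reach 1 reveals that the value of the row is even. While the reach stays at 2, the counter is correct modulo 4 but avoids the residue 2, so it cannot keep making the step $+1$.

### 3.2 Recovering the Parity of the Counter

We need the following theorem, where $T^\omega$ denotes the idempotent power of a set $T$ under the product of sets.

**Theorem 2** (Henckell, 1988; Place & Zeitoun, 2016, Section 4). *Let $\eta\colon\Gamma^+\to M$ be a morphism into a finite semigroup. Let $\mathrm{Sat}$ be the least family of subsets of $M$ that contains every $\{\eta(w)\}$ and is closed under subsets, products and $T\mapsto T^\omega\cup T^{\omega+1}$. For $M_0,M_1\subseteq M$, an FO(<)-sentence separates $\eta^{-1}(M_0)$ from $\eta^{-1}(M_1)$ iff $\{m_0,m_1\}\notin\mathrm{Sat}$ for all $m_0\in M_0$ and $m_1\in M_1$.*

Fix $R$ and let $G=\mathbb Z/2^R\mathbb Z$. For $0\le r\le R$ and $s,f\in G$, define the relation

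$$[r,s,f]=\{(v,v')\in G^2\mid v'\equiv v+s\text{ and }v\not\equiv f\pmod{2^r}\}.$$

It is empty if $r=0$. Let $\Gamma$ be the set of triples $(r,s,f)$ with $r\ge1$. For $w\in\Gamma^+$, let $\eta(w)$ be the left-to-right composition of the corresponding relations.

**Lemma 3.** *There is an FO(<)-sentence that holds in a word $w\in\Gamma^+$ with $\eta(w)\ne\emptyset$ iff the sum of the components $s$ in $w$ is odd.*

*Proof.* Call a set of relations on $G$ *confined* if a single $[r,s,f]$ includes all its members. We show that every set in Sat is confined. Subsets of confined sets are confined. The claim for products, and so for the sets $\{\eta(w)\}$, follows from

$$[r,s,f]\,[r',s',f']\subseteq\begin{cases}[r,\ s+s',\ f]&\text{if }r\le r',\\ [r',\ s+s',\ f'-s]&\text{if }r'\le r.\end{cases}$$

Next, let $2^i=\gcd(s,2^r)$ and $n\ge2^R$. Take a path $v_0,\dots,v_n$ in $[r,s,f]$. Modulo $2^r$, the elements $v_0,\dots,v_{n-1}$ cover all residues congruent to $v_0$ modulo $2^i$, and they avoid $f$. So $v_0\not\equiv f$ and $v_n\equiv v_0$ modulo $2^i$. Thus $[r,s,f]^n\subseteq[i,0,f]$. Since $T^\omega=T^n$ for arbitrarily large $n$, the set $T^\omega\cup T^{\omega+1}$ is confined whenever $T$ is.

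For $\epsilon\in\{0,1\}$, let $M_\epsilon$ consist of the non-empty relations all of whose pairs satisfy $v'-v\equiv\epsilon\pmod 2$. No $[r,s,f]$ includes both a member of $M_0$ and a member of $M_1$. It remains to apply Theorem 2. ∎

The *trace* of a board is the word $\big(s_i,\min(r_i,R)\big)_{1\le i\le n}$. It contains no counter values.

**Lemma 4.** *If $R$ is a bound for $\mathfrak F$, then there is an FO(<)-sentence that holds in the trace of a board iff $s_1+\dots+s_n$ is odd.*

*Proof.* Call $i$ *narrow* if $r_i<R$. Among any $R$ consecutive indices, one is narrow. Otherwise, take the bits $g$ in the first $R$ cells of these $R$ rows. They form an $R\times R$ matrix. Because of the straight links, the bits $g'$ in these cells repeat the bits $g$ of the preceding row. So one of the rows is not $\mathfrak F$-free, a contradiction.

Cut the trace after each narrow index. This gives pieces of length at most $R$, followed by a remainder of length less than $R$. To the piece with indices $i,\dots,l$, assign the letter

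$$\big(r_l,\ \ s_i+\dots+s_l,\ \ 2^{r_l-1}-s_i-\dots-s_{l-1}\big)\in\Gamma.$$

By Lemma 1, its relation contains $(v_{i-1},v_l)$ modulo $2^R$. So, if there are any pieces, the resulting word $w$ has $\eta(w)\ne\emptyset$. The positions of $w$ are the narrow indices, and each letter depends on at most $R$ letters of the trace. Hence the sentence of Lemma 3 translates to an FO(<)-sentence about the trace. The steps in the remainder are added by a finite case distinction. ∎

## 4. Bundles of Tracks

We now isolate the problem that all our OMQs express. Let $c,d$ range over $C$ and $\beta$ over $\{0,1\}$. The alphabet $\Sigma$ contains

- the *state symbols* $P_{c,\beta}$, $H_c$ and $Q_c$;
- the symbols $I_c$, $Z_\beta$ and $\mathsf{Err}$, which together with the state symbols are called *derived*;
- the *instructions* $\mathsf{Skip}$, $\mathsf{Flip}$ and $\mathsf{Put}_d$;
- the markers $\mathsf{Src}$, $\mathsf{Go}$, $\mathsf{Tgt}$ and $V_{\phi,s}$, for phases $\phi$ and steps $s$;
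- a symbol $\bar Y$ for each derived $Y$, needed only for the non-Horn logics.

The *rules* are as follows, where $X,X'$ are distinct instructions and $Y\neq\mathsf{Err}$ is derived:

$$\begin{aligned}
&P_{c,\beta}\sqcap\mathsf{Skip}\sqsubseteq\bigcirc_FP_{c,\beta}, && P_{c,\beta}\sqcap\mathsf{Src}\sqsubseteq H_c,\\
&P_{c,\beta}\sqcap\mathsf{Flip}\sqsubseteq\bigcirc_FP_{c,1-\beta}, && P_{c,\beta}\sqcap\mathsf{Flip}\sqsubseteq Z_\beta,\\
&P_{c,0}\sqcap\mathsf{Put}_d\sqsubseteq\bigcirc_FP_{c,0}, && P_{c,1}\sqcap\mathsf{Put}_d\sqsubseteq\bigcirc_FP_{d,0},\\
&H_c\sqcap\mathsf{Go}\sqsubseteq\bigcirc_FQ_c, && Q_c\sqcap\mathsf{Go}\sqsubseteq\bigcirc_FQ_c,\qquad Q_c\sqcap\mathsf{Tgt}\sqsubseteq I_c,\\
&X\sqcap X'\sqsubseteq\mathsf{Err}, && Y\sqcap\bar Y\sqsubseteq\mathsf{Err}.
\end{aligned}$$

Informally, $P_{c,\beta}$ stores a colour and a bit. $\mathsf{Flip}$ announces the bit and inverts it. $\mathsf{Put}_d$ overwrites the colour with $d$ if the bit is 1, and clears the bit. The symbol $H_c$ declares $c$ to be the colour of the current moment. Then $Q_c$ carries this colour to a later moment, where it arrives as $I_c$.

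A *bundle* is a family of words over $2^\Sigma$, called *tracks*, on a common interval of moments $[0,n)$ with $n\le\omega$. The symbols written in a track are *given*; derived symbols may be given too. A symbol *holds* on a track at $t$ if it belongs, at $t$, to the closure of that track under the rules. We say that $\exists X$ holds at $t$ if $X$ holds on some track at $t$.

A *supply* is any conjunction $\exists H_d\sqcap\exists I_c\sqcap\exists V_{\phi,s}$. The *faults* are the following conjunctions, where $\bigcirc_P$ is false at moment 0:

- **(f1)** $\exists\mathsf{Err}$;
- **(f2)** $\exists H_d\sqcap\exists H_c$, for $c\ne d$;
- **(f3)** $\exists H_d\sqcap\bigcirc_P\exists H_c$, unless $\mathrm{Next}(c,d)$;
- **(f4)** $\exists H_d\sqcap\exists Q_c$, for $\mathrm{ph}(d)=\mathrm{ph}(c)+2$;
- **(f5)** $\exists H_d\sqcap\exists I_c$, unless $\mathrm{Link}(c,d)$;
- **(f6)** $\exists H_d\sqcap\exists Z_\beta$, for $\beta\ne\mathrm{par}(d)$;
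- **(f7)** $\exists H_d\sqcap\exists V_{\phi,s}$, for $(\phi,s)\ne(\mathrm{ph}(d),\mathrm{st}(d))$;
- **(f8)** $\bigcirc_P^{l}\exists H_{d_0}\sqcap\dots\sqcap\bigcirc_P\exists H_{d_{l-1}}\sqcap\exists H_{d_l}$, where the $d_i$ have the same phase and the pairs $(g(d_i),g'(d_i))$ spell a word in $\mathfrak F$.

Only (f8) depends on $\mathfrak F$. A bundle is *accepted* if some moment has a fault and every earlier moment has a supply. Call a moment *sound* if it has a supply and no fault. Then a bundle is accepted iff its first unsound moment exists and has a fault.

### 4.1 FO(<)-Definability for Unsolvable Instances

In this subsection, 'definable' means definable from the given symbols by an FO(<)-formula that quantifies over tracks and moments.

**Lemma 5.** *For each of the families $P$, $H$ and $Q$, the predicate 'some symbol of this family holds on track $b$ at $t$' is definable.*

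*Proof.* Every instruction applies to every $P_{c,\beta}$. So a $P$-symbol holds at $t$ iff one is given at some $x\le t$ and every moment in $[x,t)$ carries an instruction. An $H$-symbol holds iff one is given, or a $P$-symbol holds together with $\mathsf{Src}$. A $Q$-symbol holds at $t$ iff $\mathsf{Go}$ is given throughout some $[x,t)$, where either a $Q$-symbol is given at $x\le t$ or an $H$-symbol holds at $x<t$. ∎

At a sound moment $t$, there is exactly one colour $d$ with $\exists H_d$, by (f2). Denote it by $d(t)$.

**Lemma 6.** *If $\mathfrak F$ is unsolvable, then there is a definable bit $\mathrm{odd}(t)$ that equals $\mathrm{par}(d(t))$ whenever all moments in $[0,t]$ are sound.*

*Proof.* Let $R$ be a bound for $\mathfrak F$, and assume that $[0,t]$ is sound. By (f3), $d(0),\dots,d(t)$ is a Next-path. Let $\rho_0,\dots,\rho_n$ be its segments, with parities $p_i$ and steps $s_i$. By (f7), the phase and step of each moment can be read from the markers $V$. So the segments and their steps are definable. By (f8), the segments $\rho_1,\dots,\rho_{n-1}$ are $\mathfrak F$-free rows.

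Each moment $y\le t$ has some $\exists I_c$, which arises in one of two ways.

- The moment $y$ is *exposed with colour $c$*. This means that, on some track, either $I_c$ is given at $y$, or $Q_c$ is given at some $x\le y$ with $\mathsf{Go}$ throughout $[x,y)$ and $\mathsf{Tgt}$ at $y$.
- There is a *wire* from some $x<y$ to $y$. This means that, on some track, an $H$-symbol holds at $x$, with $\mathsf{Go}$ throughout $[x,y)$ and $\mathsf{Tgt}$ at $y$.

Both notions are definable, the second by Lemma 5. If $y$ is exposed with colour $c$, then (f5) gives $\mathrm{par}(d(y))\equiv\mathrm{par}(c)+\mathrm{st}(c)$. If there is a wire from $x$ to $y$, then $\exists Q_{d(x)}$ holds throughout $(x,y]$ and $\exists I_{d(x)}$ holds at $y$. By (f5), we have $\mathrm{Link}(d(x),d(y))$. Together with (f4), this places $y$ in the segment immediately after that of $x$.

Moment 0 is exposed. Let $\rho_l$ be the last segment containing an exposed moment; then $p_l$ is definable. For $i>l$, every moment of $\rho_i$ receives a wire from $\rho_{i-1}$. Therefore

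$$p_n\equiv p_l+s_l+\dots+s_{n-1}\pmod2.$$

If $n\le l+2$, this sum can be evaluated directly. Otherwise, $\rho_{l+1},\dots,\rho_{n-1}$ form a board whose links are the wires between them. Its trace is definable, because the truncated reach of a row only depends on the wires between equal offsets $j<R$. Relativise the sentence of Lemma 4 to the first moments of $\rho_{l+2},\dots,\rho_{n-1}$. This defines the parity of $s_{l+2}+\dots+s_{n-1}$, and hence $p_n$. ∎

**Theorem 7.** *If $\mathfrak F$ is unsolvable, then acceptance of bundles is definable.*

*Proof.* Let $\hat P_{c,\beta}(b,t)$ say that, for some $x\le t$,

- some $P_{c',\beta'}$ is given on $b$ at $x$;
- $b$ carries exactly one instruction at each moment of $[x,t)$;
- executing these instructions leads from $(c',\beta')$ to $(c,\beta)$, where a $\mathsf{Flip}$ at moment $z$ is executed by setting the bit to $1-\mathrm{odd}(z)$.

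This predicate is definable. During such an execution, the bit is determined by the latest $\mathsf{Flip}$ or $\mathsf{Put}$, and is $\beta'$ if there is none. The colour is determined by the latest $\mathsf{Put}$ executed with bit 1, and is $c'$ if there is none.

For each other derived symbol $Y$, define $\hat Y$ from $\hat P$ and the given symbols by following the rules. Only $Q_c$ involves recursion, and it is eliminated as in Lemma 5.

Let $t^*$ be the first unsound moment, or $\infty$ if there is none. We claim that $\hat Y$ agrees with $Y$ at all $t\le t^*$. Consider a moment $z<t^*$. By (f1), no track has two instructions at $z$. If $P_{c,\beta}$ and $\mathsf{Flip}$ hold on a track at $z$, then so does $Z_\beta$. Hence $\beta=\mathrm{par}(d(z))=\mathrm{odd}(z)$, by (f6) and Lemma 6. By induction on time, the modified execution from any given $P$-symbol thus coincides with the derivation by the rules, up to and including $t^*$. The other derived symbols at $t$ depend only on given symbols and on $P$-symbols at moments $\le t$. This proves the claim.

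Now write out the acceptance condition with $\hat Y$ in place of each $Y$. By the claim, it has the same first unsound moment and the same faults there. So it defines acceptance. ∎

### 4.2 A Circuit Lower Bound for Solvable Instances

Circuits have unbounded fan-in AND- and OR-gates, and negations do not count towards their depth.

Fix $k\ge3$. The *Sipser formula* with parameter $m$ is a read-once formula with $k$ alternating layers of AND- and OR-gates. Its bottom gates are ANDs of fan-in $m$. Its inner gates have fan-in $w=\lfloor m2^m\ln2\rfloor$, and its top gate has a certain fan-in $(1\pm o(1))2^m\ln2$. It has $n=2^{\Theta(m)}$ variables.

**Theorem 8** (Rossman, Servedio & Tan, 2015, Theorem 1). *For fixed $k$ and $m\to\infty$, every circuit of depth $k-1$ and size at most $2^{n^{1/(6(k-1))}}$ agrees with the Sipser formula on at most a fraction $\frac12+o(1)$ of the inputs.*

Negate all variables and replace every gate by NOR. The resulting tree computes the Sipser formula or its negation. Its *nodes* are the gates and the literals, the latter having height 0. Put $B=m^2$, and call an input *sparse* if every gate has at most $B$ true children.

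Almost all inputs are sparse. Indeed, a gate of height $j<k$ is true with probability $\pi_j$, where $\pi_1=2^{-m}$ and $\pi_{j+1}=(1-\pi_j)^w$. If $\pi_j=2^{-m}(1+\delta)$ with $|\delta|\le m^{O(1)}2^{-m}$, then

$$\ln\pi_{j+1}=-m\ln2+O(m|\delta|+m2^{-m}).$$

So $\pi_j\le2^{1-m}$ for all $1\le j<k$ and large $m$. A bottom gate has only $m$ children. Any other gate has at most $m2^m$ children, and these are independent. It therefore has more than $B$ true children with probability at most $(2m)^B/B!\le(2e/m)^{m^2}$. A union bound over the $2^{O(m)}$ gates proves the claim.

We expand the tree by truncated inclusion–exclusion, a device familiar from counting complexity (cf. Cai & Hemachandra, 1990). For a set $J$ of nodes, let $[J]$ be 1 if all its members are true and 0 otherwise. Let $J^0$ be the set of literals in $J$, and $\mathrm{ch}(J)$ the set of children of its members. The *height* of $J$ is the greatest height of a member, or 0 if $J=\emptyset$.

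A *term* is an expression $\pm[L]$, for a set $L$ of literals. We define a sequence $W(J)$ of terms. If $J$ has height 0, then $W(J)$ is the single term $[J]$. Otherwise, it is the concatenation, in any order, of the sequences

$$(-1)^{|K|}\,W(J^0\cup K),\qquad\text{for }K\subseteq\mathrm{ch}(J)\text{ with }|K|\le B|J|.$$

**Lemma 9.** *Let $J$ have height $h$.*

(i) *On every sparse input, the terms of $W(J)$ sum to $[J]$.*

(ii) *For each position $i$ in $W(J)$, there is a set $D(J,i)$ of nodes of height at most $\max(h-1,0)$ with the following property. On sparse inputs, at most $(2B+2)^h|J|$ of its members are true, and the set of true members determines both the term at position $i$ and the sum of the earlier terms.*

*Proof.* We use induction on $h$. For $h=0$, take $D(J,i)=J$. Let $h>0$.

(i) The set $T$ of true nodes in $\mathrm{ch}(J)$ has at most $B|J|$ members. By induction, the terms sum to $[J^0]\sum_{K\subseteq T}(-1)^{|K|}$. This is $[J^0]$ if $T=\emptyset$ and 0 otherwise. Since all gates are NORs, it equals $[J]$.

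(ii) Suppose that $i$ is position $i'$ in the part for $K$. Put

$$D(J,i)=J^0\cup\mathrm{ch}(J)\cup D(J^0\cup K,i').$$

By (i), the true nodes in $J^0\cup\mathrm{ch}(J)$ determine the sums of all earlier parts. The induction hypothesis covers the part for $K$. The number of true members is at most $(B+1)|J|\,\big(1+(2B+2)^{h-1}\big)\le(2B+2)^h|J|$. ∎

**Theorem 10.** *If $\mathfrak F$ is solvable, then no constant-depth circuits of quasi-polynomial size decide acceptance of finite bundles.*

*Proof.* Let $g$ be a solution of $\mathfrak F$. We construct a bundle that, on sparse inputs, is accepted iff the root of the NOR-tree is true. A counter adds up the terms of $W(J)$. The colours of its cells are computed by tracks that consult earlier counters, belonging to sets of smaller height.

*Blocks.* We define an ordered tree of *blocks*, each labelled by a set of nodes. The top block is labelled by the singleton of the root. A block with label $J$ has one row for each term of $W(J)$. All rows have the same width $N$, chosen below.

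If $J$ has height 0, the block has no children. Otherwise, for every cell $x$ in its row $i$, it has one child for each $K\subseteq D(J,i)$ with $|K|\le(2B+2)^k|J|$. This child is labelled $K$ and is said to *serve* $x$. The children serving $x$ are ordered by non-decreasing $|K|$.

Heights decrease from parent to child, so the tree has depth at most $k$. All labels therefore have size $m^{O(1)}$, and all sequences $W(J)$ that occur have length $2^{m^{O(1)}}$. Choose $N=m^{O(1)}$, with $N\ge3$, so that $2^{N-2}$ exceeds these lengths. In total there are $2^{m^{O(1)}}$ cells.

Place the blocks on the timeline in post-order, one moment per cell. This layout does not depend on the input. The $i$th row on the whole timeline gets phase $i\bmod3$ and the word $(g(i,j),g(i-1,j))_{j<N}$. Within a block, the steps $s_0,s_1,\dots$ are the values of the terms of $W(J)$, and row $i$ has value

$$u_i=2^{N-2}+s_0+\dots+s_{i-1}.$$

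Since $0<u_i<2^{N-1}$, these are legal rows, and they are $\mathfrak F$-free. Let $d(x)$ be the colour of cell $x$.

Let $x$ be in row $i$ of a block labelled $J$. By Lemma 9(ii), on sparse inputs $d(x)$ depends only on the set $K$ of true members of $D(J,i)$. Denote this colour by $d_{x,K}$, choosing it arbitrarily if $K$ never arises.

*Tracks.* Each cell $x$ has its own track, with the following given symbols.

1. It has $V_{\phi,s}$ at $x$, for the phase and step of the row of $x$.
2. If $x$ is not in the last row of its block, it has $\mathsf{Go}$ throughout $[x,x+N)$ and $\mathsf{Tgt}$ at $x+N$.
3. If $x$ is in the first row of its block, it has $I_c$ at $x$. Here $c$ is the colour, at the same offset, of a row with value $2^{N-2}$, step 0, the preceding phase and the preceding word of $g$.
4. If the label of the block has height 0, it has $H_{d(x)}$ at $x$.
5. Otherwise, it has $P_{c_0,0}$ at moment 0, for a fixed colour $c_0$, and $\mathsf{Src}$ at $x$. In a child labelled $K$ that serves $x$, it has $\mathsf{Flip}$ at the first cell of each row with non-zero step, and $\mathsf{Put}_{d_{x,K}}$ at the last cell of the child. At all other moments before $x$, it has $\mathsf{Skip}$.

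*Correctness.* Fix a sparse input and consider a track as in item 5. It enters each child serving $x$ with bit 0. At the first cell of row $i$ of this child, its bit is $u_i\bmod 2$. So every symbol $Z_\beta$ it produces shows the parity of the current row. At the last cell of the child, its bit is $[K]$, by Lemma 9(i).

Thus the colour is overwritten exactly for those $K$ that are subsets of the set $T$ of true members of $D(J,i')$, where $i'$ is the row of $x$ and $J$ the label of its block. By Lemma 9(ii), $T$ itself labels a child serving $x$, and it comes last among these subsets. So the track produces just one $H$-symbol, at moment $x$, with colour $d_{x,T}=d(x)$.

It follows that $\exists H_d$ holds at a cell $x$ exactly for $d=d(x)$. By items 1–3, every moment has a supply. Each $Q$-symbol stays within two consecutive rows, and each $I$-symbol satisfies Link with the colour of its moment. Inspecting (f1)–(f8), we see that no moment has a fault.

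Finally, let $u$ and $s$ be the value and step of the last row of the top block. Add a track with $Z_{s\bmod2}$ at the last moment. It causes the fault (f6) iff $u+s$ is odd. By Lemma 9(i), this happens iff the root is true.

*Complexity.* The bundle is defined for every input, sparse or not, and its dimensions are fixed. Whether a symbol is given on a track at a moment depends on the value of at most one term. So it is a constant, a conjunction of literals or a disjunction of literals.

Suppose that acceptance had circuits of depth $\Delta\ge1$ and quasi-polynomial size, and take $k=\Delta+2$. We would obtain circuits of depth $k-1$ and size $2^{m^{O(1)}}$ that compute the Sipser formula on all sparse inputs. This contradicts Theorem 8. ∎

## 5. Undecidability of Rewritability

### 5.1 Atomic Queries

Regard the symbols in $\Sigma$ as role names, and let $\mathcal R$ be the set of rules of Section 4. These are *horn⁺* RIs that do not depend on $\mathfrak F$. Let $\mathcal T_{\mathfrak F}$ consist of the Horn CIs

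$$\mathsf f\sqsubseteq\mathsf{Hit},\qquad \mathsf s\sqcap\bigcirc_F\mathsf{Hit}\sqsubseteq\mathsf{Hit},\qquad\bigcirc_F\mathsf{Hit}\sqsubseteq\mathsf{Ans},\qquad\exists X\sqsubseteq\mathsf{Ans},$$

for all faults $\mathsf f$, supplies $\mathsf s$ and state symbols $X$. The last CI ensures that the answer never depends on a bit that was flipped, unchecked, before the moment of the query. We can now prove Theorem A.

**Theorem 11.** *The OMAQ $\boldsymbol q_{\mathfrak F}=(\mathcal T_{\mathfrak F}\cup\mathcal R,\mathsf{Ans})$ is FO(<)-rewritable if $\mathfrak F$ is unsolvable, and is not in AC⁰ otherwise.*

*Proof.* The ontology is Horn and has neither $\bot$ nor $\exists$ on the right. So the certain answers are obtained by closing the ABox $\mathcal A$ under the inclusions.

Fix $(a,t)$. Its *bundle* has the moments $t+1,\dots,\max\mathcal A$ and one track for each individual $b$. A symbol $X$ is given on this track at $t'$ iff $X(a,b,t')\in\mathcal A$. In addition, we treat each atom $\mathsf{Hit}(a,t')\in\mathcal A$ as a symbol $\mathsf{Err}$ given on track $a$.

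Call $(a,t)$ *live* if $\exists X(a,t)$ is entailed for some state symbol $X$. By Lemma 5, applied to the whole timeline of $\mathcal A$, this is FO(<)-definable.

Suppose $(a,t)$ is not live. Every rule with $\bigcirc_F$ has a state symbol on the left, so no derivation on a pair $(a,b)$ crosses from $t$ to $t+1$. No fault after $t$ can use an $H$-symbol at $t$. Also, no fault occurs after $\max\mathcal A$, because deriving $H_d$ or $\mathsf{Err}$ needs a non-derived symbol at the same moment. Thus $\mathsf{Hit}(a,t+1)$ is entailed iff the bundle is accepted.

Consequently, $(a,t)$ is a certain answer iff $\mathsf{Ans}(a,t)\in\mathcal A$, or $(a,t)$ is live, or its bundle is accepted. If $\mathfrak F$ is unsolvable, Theorem 7 turns this into an FO(<)-rewriting.

Conversely, every finite bundle can be written as an ABox on the edges leaving $a$, starting at moment 1. Dummy atoms fix the individuals and the timeline, including moment 0. Then $(a,0)$ is a certain answer iff the bundle is accepted. If $\mathfrak F$ is solvable, Theorem 10 shows that $\boldsymbol q_{\mathfrak F}$ is not in AC⁰. ∎

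### 5.2 Positive Instance Queries

Together with the entries 'always' in Table 1, the next result gives Theorem B.

**Theorem 12.** *Each logic marked 'undecidable' in Table 1 has an ontology $\mathcal O$ and a computable map $\mathfrak F\mapsto\varkappa_{\mathfrak F}$ such that $(\mathcal O,\varkappa_{\mathfrak F})$ is FO(<)-rewritable if $\mathfrak F$ is unsolvable, and is not in AC⁰ otherwise.*

*Proof.* In each case we show that $(a,t)$ is a certain answer iff an FO(<)-definable liveness condition holds or an FO(<)-definable bundle is accepted. Moreover, every finite bundle can be written directly as an ABox in which the liveness condition fails. Theorems 7 and 10 then apply as in the proof of Theorem 11.

Let *Supply* and *Fault* be the disjunctions of all supplies and all faults. Let *Live* be the disjunction of $\exists X$ over all state symbols $X$.

**(a)** *The logic has $\bigcirc$ and horn⁺ RIs.* Take $\mathcal O=\mathcal R$ and

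$$\varkappa_{\mathfrak F}=\textit{Live}\sqcup(\textit{Supply}\ \mathcal U\ \textit{Fault}).$$

The argument of Theorem 11 applies, without $\mathsf{Hit}$ and $\mathsf{Ans}$.

In the remaining cases, the symbols in $\Sigma$ are concept names. We make a role $S$ rigid, either by $S\sqsubseteq\bigcirc_FS$ and $S\sqsubseteq\bigcirc_PS$, or by $S\sqsubseteq\Box_FS$ and $S\sqsubseteq\Box_PS$. These RIs are allowed for every $\boldsymbol r$. The tracks are now the timelines of the $S$-successors of $a$ in the ABox. In $\varkappa_{\mathfrak F}$, we replace each $\exists X$ by $\exists S.X$.

**(b)** *The logic has $\bigcirc$ and horn CIs.* Add the rules as CIs. The argument is unchanged.

**(c)** *The logic has $\Box$, horn CIs and horn RIs.* We simulate $\bigcirc_F$ by the gadget of Artale et al. (2022, Section 5.1). In the ontology of (b), replace each CI $\xi\sqsubseteq\bigcirc_FY$ by $\xi\sqsubseteq\exists U$. Add $\exists U'\sqsubseteq Y$ and

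$$U\sqsubseteq L,\qquad U\sqsubseteq\Box_PL,\qquad U\sqsubseteq\Box_FL',\qquad\Box_PL\sqcap L'\sqsubseteq U',$$

with fresh roles $U,U',L,L'$ for each $Y$. Certain answers can be read off the canonical model (Artale et al., 2022, Section 6.1). There, an anonymous $U$-successor created at $z$ is a $U'$-successor exactly at $z+1$. So the original CI is simulated.

The fresh roles may also occur in the ABox. On a pair of ABox individuals, $U'$ holds at $z$ iff it is asserted there or both of the following hold:

- $L'$ is asserted at $z$, or $U$ is asserted before $z$;
- $U$ is asserted at some $z'$, and $L$ is asserted at every $y$ with $z'<y<z$.

This condition is FO(<)-definable and fails before $\min\mathcal A$. We treat the resulting occurrences of $Y$ as given. Those after $\max\mathcal A$ are $P$- or $Q$-symbols and cause no fault. The argument of (b) now applies.

**(d)** *The logic is not Horn.* We use the standard idea of letting the ontology guess and the query check (cf. Bienvenu et al., 2014). For each derived $Y$, add one of the following covering axioms, whichever the logic allows:

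$$\top\sqsubseteq Y\sqcup\bar Y,\qquad\exists S^-\sqsubseteq Y\sqcup\bar Y,\qquad\top\sqsubseteq U_Y\sqcup U_{\bar Y},\qquad S^-\sqsubseteq U_Y\sqcup U_{\bar Y}.$$

With the last two, which are RIs, read $Y$ and $\bar Y$ as $\exists U_Y$ and $\exists U_{\bar Y}$. Any extensions of these two concepts can be realised by joining their elements to the whole domain.

Let *Broken* be the disjunction of $\exists S.(\xi\sqcap\bar Y)$ over the rules $\xi\sqsubseteq Y$, and of $\exists S.(\bigcirc_P\xi\sqcap\bar Y)$ over the rules $\xi\sqsubseteq\bigcirc_FY$. Take

$$\varkappa_{\mathfrak F}=\textit{Live}\sqcup\big(\textit{Supply}\ \mathcal U\ (\textit{Fault}\sqcup\textit{Broken})\big).$$

If a state symbol is asserted at $t$ for an $S$-successor of $a$, then $(a,t)$ is a certain answer. Assume otherwise. We claim that $(a,t)$ is a certain answer iff its bundle is accepted.

Suppose the bundle is accepted, with a fault at $t'$ and supplies before it. Suppose also that $\varkappa_{\mathfrak F}$ fails at $(a,t)$ in some model. We show by induction on $z\in(t,t']$ that all symbols holding in the bundle at $z$ hold in the model. By the induction hypothesis, *Supply* holds throughout $(t,z)$, so *Broken* fails at $z$. By the covering axioms, the tracks then respect every rule whose conclusion is at $z$. This completes the induction. But then *Fault* holds at $t'$, a contradiction.

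Suppose the bundle is not accepted. Build a model on the ABox individuals by closing the tracks under the rules after $t$, and then adding $\bar Y$ wherever $Y$ is absent. After $t$, this model has the same supplies and faults as the bundle. If *Broken* holds at some $z>t$, then the premise of the rule concerned holds in the closure, and hence so does its conclusion $Y$. So $\bar Y$ was asserted, $\mathsf{Err}$ holds at $z$, and $z$ has a fault anyway. Thus $\varkappa_{\mathfrak F}$ fails at $(a,t)$. ∎

### 5.3 Size of Rewritings and Interpolants

The two corollaries below make up Theorem C.

**Corollary 13.** *No computable function of $|\boldsymbol q|$ bounds the size of the shortest FO(<)-rewriting of every FO(<)-rewritable $\textit{DL-Lite}^{\bigcirc}_{horn/horn^+}$ OMAQ $\boldsymbol q$.*

*Proof.* Such a bound would leave finitely many candidate rewritings of $\boldsymbol q_{\mathfrak F}$, up to renaming. Certain answers to $\boldsymbol q_{\mathfrak F}$ are computable, so every wrong candidate is refuted by a search through all ABoxes. By Theorem 11, solvability would be recursively enumerable. So is unsolvability, and the domino problem would be decidable. ∎

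Consider one-variable first-order *LTL* with 'since' and 'until' over $(\mathbb N,<)$, with constant domains and sentences evaluated at 0. An *interpolant* for $\varphi\to\psi$ is a sentence $\chi$ in the predicates shared by $\varphi$ and $\psi$ such that $\varphi\to\chi$ and $\chi\to\psi$ are valid.

**Corollary 14.** *It is undecidable whether a valid implication in this logic has an interpolant.*

*Proof.* A model for the unary predicates $\Sigma$ is a bundle of length $\omega$. Take a fresh copy of each derived symbol. Let $\theta$ say that each copy is true exactly when the symbol is given or is produced by a rule applied to the copies and the non-derived symbols. This recursion is well-founded, so $\theta$ defines the closure. Let $\alpha$ express acceptance in terms of the copies. Define $\theta'$ and $\alpha'$ likewise, with a second set of copies. Then

$$(\theta\wedge\alpha)\to(\theta'\to\alpha')$$

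is valid, and its interpolants are the $\Sigma$-sentences that define acceptance.

Suppose $\mathfrak F$ is unsolvable. The formula of Theorem 7 quantifies over tracks only to express $\exists V_{\phi,s}$, $\exists\hat Y$, exposure of a moment, and the existence of a straight wire at a fixed offset of the segment starting at a given moment. Each of these subformulas has one free variable, a moment. Applying Kamp's (1968) theorem from the inside out gives an interpolant.

Suppose $\mathfrak F$ is solvable and $\chi$ is an interpolant. Extend a finite bundle of length $n$ by empty moments. From moment $n+|\chi|$ on, each subformula of $\chi$ has a constant truth value on each track. So $\chi$ can be evaluated in AC⁰, contrary to Theorem 10. ∎

## 6. Conclusions

We have shown that first-order rewritability and AC⁰ data complexity of two-dimensional temporal OMQs are undecidable, already for atomic queries and Horn ontologies. For positive instance queries, every logic in the hierarchy either guarantees FO(<,≡)-rewritability or makes it undecidable. A system that goes beyond the logics with this guarantee must therefore rely on sufficient conditions for rewritability, or use a target language with recursion. The following questions are not settled here.

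**(weaker ontologies)** Theorem 11 uses conjunction in both CIs and RIs. Is rewritability of OMAQs decidable in $\textit{DL-Lite}^{\Box\bigcirc}_{krom/horn}$?

**(stronger targets)** Our queries only count modulo 2. Is it decidable whether a Horn OMPIQ has a rewriting with modular quantifiers, or whether it is NC¹-hard? We have also not considered rewritability of non-Horn OMPIQs using relational primitive recursion.

**(certificates)** Are the FO(<)-rewritable Horn OMAQs recursively enumerable?
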